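# Handles as points: a short proof of rigidity for the Torelli complex and the complex of separating curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kida proved that, for all surfaces of positive genus except five small ones, the extended mapping class group is the automorphism group of the Torelli complex and of the complex of separating curves, and the abstract commensurator of the Torelli group and of the Johnson kernel. We give a short proof of all four statements in the full range. We regard one-holed tori as points and two-holed tori as lines. The key observation is that the three vertices of any triangle in this geometry contain a common curve.

## 1. Introduction

Let $S=S_{g,p}$ be an orientable surface of genus $g$ with $p$ punctures. Equivalently, one may use boundary components, with isotopies free on the boundary. We assume throughout that
$$g=1,\ p\ge 3;\qquad g=2,\ p\ge 2;\qquad\text{or}\qquad g\ge 3,\ p\ge 0 .$$
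Put $n=|\chi(S)|$. Then $n\ge4$, except that $n=3$ for $S_{1,3}$. Let $\mathrm{Mod}^*(S)$ be the extended mapping class group.

A *bounding pair* is a pair $v=\{c,d\}$ of disjoint, non-isotopic, nonseparating curves whose union separates $S$. Its twist is $t_v=t_ct_d^{-1}$, where $t_c$ is the Dehn twist about $c$. The *Johnson kernel* $\mathcal K$ is generated by the twists about separating curves. The *Torelli group* $\mathcal I$ is generated by these and the twists about bounding pairs. Both are normal in $\mathrm{Mod}^*(S)$.

The vertices of the *Torelli complex* $\mathcal T$ are the separating curves and the bounding pairs. Distinct vertices are adjacent when their intersection number is zero. The separating curves span the subcomplex $\mathcal C_s$. Both are flag complexes, so we treat them as graphs.

The *abstract commensurator* $\mathrm{Comm}(G)$ consists of the isomorphisms between finite-index subgroups of $G$, two being identified if they agree on a finite-index subgroup.

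**Theorem** (Kida [Ki, Theorems 1.1 and 1.2]). *The natural homomorphisms from $\mathrm{Mod}^*(S)$ to*
$$\mathrm{Aut}(\mathcal C_s),\qquad \mathrm{Aut}(\mathcal T),\qquad \mathrm{Comm}(\mathcal K),\qquad \mathrm{Comm}(\mathcal I)$$
*are isomorphisms.*

### Previous work

For closed surfaces, Farb and Ivanov [FI] announced the computation of $\mathrm{Comm}(\mathcal I)$ for $g\ge5$, McCarthy and Vautaw [MV] computed $\mathrm{Aut}(\mathcal I)$ for $g\geq 3$, and Brendle and Margalit [BM1] proved the Theorem for $g\ge3$.

To my knowledge, Kida's is the only proof in the full range. It has four parts.

- For $g\ge2$, it follows [BM1] in using sharing pairs, spines and moves between spines. This rests on a connectivity theorem of Harer.
- For $g=1$, it classifies the hexagons in $\mathcal C_s(S_{1,3})$, using a theorem of Kent, Leininger and Schleimer, and then inducts on $p$.
- For $\mathcal T$, it classifies the simplices of maximal dimension.
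- For the groups, it classifies their multitwists and computes the ranks of their abelian subgroups.

The later general theorems of Brendle–Margalit [BM2] and McLeay [Mc] require larger surfaces, and McLeay's proof takes the result for $\mathcal C_s$ as an input. The finite rigidity theorem of Huang and Tshishiku [HT], for closed surfaces, again uses sharing pairs.

### What is new

The proof below uses none of those four parts. Its main new ingredient is the triangle lemma (Lemma 3), which is elementary and is the same for every surface. One point-pushing argument (Lemma 4) then replaces the spines, the connectivity theorems and the induction. For the groups, one commutator and a count of complementary regions suffice. Only two short steps treat a surface separately: recognizing handles in $S_{1,3}$, and recognizing bounding pairs in $S_{3,0}$.

The paper [Ki] also contains a further result on maps that are not assumed surjective, in genus one. We do not discuss that result.

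### What is borrowed

Like the earlier proofs, ours reduces to the following theorem.

**Theorem A** (Ivanov [I2], Korkmaz [Ko], Luo [L]). *For the surfaces above, the natural map from $\mathrm{Mod}^*(S)$ to the automorphism group of the complex of all curves is an isomorphism.*

We also use textbook surface topology [FM]. Section 7 uses basic Nielsen–Thurston theory and one theorem of Johnson, both stated there.

Encoding a curve by the handles that contain it is the idea of [BM1]. The triangle lemma was suggested by Kida's hexagons. Proving connectivity one generator at a time is Putman's method [P]. Triangles of bounding pairs appear in [FI]. The passage from groups to complexes through twists is due to Ivanov [I2], and our version draws on the use of centralizers in [BM2] and of homology in [V].

## 2. Regions, points and lines

Fix a finite-area hyperbolic metric on $S$. A *curve* is a simple closed geodesic, and *separating* always means separating in $S$. Two curves *cross* if they meet transversally. Geodesics form no bigons, so the arcs into which one multicurve cuts another are essential.

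A *region* of a multicurve is a component of its complement. Regions are open, so a curve *in* a region is never one of its boundary curves. We identify an essential subsurface with the corresponding region.

The *size* of a region $X$ is $|\chi(X)|\ge1$. The sizes of the regions of a multicurve add up to $n$. A region of size one is a pair of pants or a *handle* (a one-holed torus), and it contains no separating curve.

**Lemma 1.** *Let $X$ be a region.*

*(a) Suppose that $X$ has size at least 2. If all boundary curves of $X$ are separating, or if $X$ is a region of a pair of disjoint nonseparating curves, then $X$ contains a separating curve.*

*(b) Suppose that $X$ contains a separating curve. Then $X$ is filled by two separating curves. Moreover, given finitely many curves that meet $X$, some separating curve in $X$ crosses them all.*

*Proof.* (a) In the first case, take any curve that disconnects $X$. In the second case, $X$ has two boundary circles that are the two sides of one curve or form a bounding pair. Their band sum cuts a pair of pants off $X$ and separates $S$.

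(b) Apply a high power of a pseudo-Anosov map of $X$ to the given separating curve. ∎

By (a), every maximal clique of $\mathcal C_s$ cuts $S$ into $n$ regions of size one.

We use two standard facts about small surfaces.

**(P)** In a pair of pants, an essential arc is determined up to isotopy by the boundary circles that it joins. A nonempty family of disjoint essential arcs from one circle to itself cuts the pants into rectangles and two annuli, one around each of the other two ends.

**(H)** Two distinct curves in a handle fill it. Hence *distinct handles share at most one curve*. Two disjoint essential arcs in a handle are either parallel, or have alternating endpoints and connected complement. A family of parallel arcs misses some curve in the handle.

A *two-holed torus* is a region of genus one with two ends, one of which may be a cusp. Every separating curve in a two-holed torus $Y$ cuts it into a handle and a pair of pants.

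Let $H$ be a handle, and let $r$ be an essential arc outside $H$ with endpoints on $\partial H$. A regular neighbourhood of $\overline H\cup r$ is a two-holed torus, which we denote by $Y(H,r)$.

**Lemma 2.** *Let $H$ be a handle in a two-holed torus $Y$.*

*(a) If an arc $r$ as above lies in $Y$, then $Y(H,r)=Y$.*

*(b) If an essential arc $\beta$ of $Y$ misses $\overline H$, then every nonseparating curve in $Y$ that misses $\beta$ lies in $H$.*

*(c) If $Z\ne Y$ is another two-holed torus containing $H$, then $\partial Z$ crosses $\partial Y$, and $H$ is the only handle in both $Y$ and $Z$.*

*(d) If $H'\neq H$ is another handle in $Y$, then $\partial H$ crosses $\partial H'$. Each component of $\overline H\setminus H'$ is a rectangle with two opposite sides on $\partial H$ and the other two on $\partial H'$.*

*Proof.* Part (a) follows from (P). So does (b): cutting $Y$ along $\beta$ leaves $H$ with a collar attached, and possibly an annulus around an end.

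(c) Pairs of pants contain no curves. So if $\partial Y$ and $\partial Z$ did not cross, neither would meet the other region, and we would have $Y=Z$. Now apply (b) to an arc of $\partial Z\cap Y$. It shows that every curve in a handle common to $Y$ and $Z$ lies in $H$.

(d) The curve $\partial H$ lies neither in $H'$ nor in the pants $Y\setminus \overline{H'}$, so it crosses $\partial H'$. By (P), it cuts these pants into rectangles and two annuli. The annuli reach the ends of $Y$, so they are not in $H$. ∎

**Definition.** A *point* is a handle. A *line* is the set $L(Y)$ of all handles in a two-holed torus $Y$. A *triangle* consists of three pairwise collinear points that are not all on one line. A *collineation* is a permutation of the points that permutes the lines.

Lines are infinite. By Lemma 2(c), two distinct points lie on at most one line.

## 3. The triangle lemma

**Lemma 3.** *The three handles of a triangle contain a common curve.*

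*Proof.* Call the handles $H_1,H_2,H_3$, and let $Y_{ij}$ be the two-holed torus containing $H_i$ and $H_j$. These three tori are distinct. By Lemma 2(c), $\partial Y_{23}$ meets $Y_{12}$ in at least one essential arc $\beta$. Since $\beta$ lies on $\partial Y_{23}$, it misses $\overline{H_2}$ and $\overline{H_3}$.

Call the components of $\beta\cap\overline{H_1}$ *passes*, and call the subarcs of $\beta$ between consecutive passes *excursions*. The excursions lie in the pants $Y_{12}\setminus H_1$. By (P) they are parallel, and each separates the two ends of $Y_{12}$ in these pants.

**Claim.** *All passes are parallel in $H_1$.*

There is nothing to prove if there is at most one pass.

*Suppose that there are exactly two passes.* If $\beta$ joins an end of $Y_{12}$ to itself, then it separates $Y_{12}$, because it lies in the pants $Y_{12}\setminus H_2$. So the passes disconnect $H_1$, and they are parallel by (H).

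Otherwise, let $x_1,x_2,x_3,x_4$ be the points of $\beta\cap\partial H_1$, in order along $\beta$. The initial and final subarcs of $\beta$ lie on opposite sides of the excursion $x_2x_3$. So the cyclic order on $\partial H_1$ is $x_1,x_2,x_4,x_3$. The endpoints of the passes $x_1x_2$ and $x_3x_4$ do not alternate, and again the passes are parallel by (H).

*Suppose that there are at least three passes.* The two outermost excursions bound a closed rectangle $R\subset Y_{12}\setminus H_1$ that contains all the excursions. Let $I$ and $J$ be its two sides on $\partial H_1$.

The curve $\partial H_3$ misses $\beta$. If it met $R$, then some component $r$ of $\partial H_3\setminus H_1$ would lie in $R$. Lemma 2(a) would then give $Y_{12}=Y(H_1,r)=Y_{13}$, which is false. So $R$ misses $\partial H_3$. Since $R$ is connected and meets $\beta$, it misses $\overline{H_3}$.

By Lemma 2(d), the components of $\overline{H_1}\setminus H_3$ are rectangles. Call them *bands*, and call their sides on $\partial H_1$ *feet*. By the last paragraph, each of $I$ and $J$ lies in a single foot. Each pass lies in a band and, being essential, joins the two feet of that band.

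The second pass has both endpoints in $I\cup J$. Therefore $I$ and $J$ lie in the two feet of one band. Every pass has an endpoint in $I\cup J$, so every pass lies in this band. This proves the Claim.

By the Claim and (H), some curve in $H_1$ misses $\beta$. By Lemma 2(b), it lies in $H_2$. Thus $H_1$ and $H_2$ share a curve. By symmetry, $H_1$ and $H_3$ share a curve $c$. This curve lies in $Y_{12}$, and it misses $\beta$ because it lies in $H_3$. By Lemma 2(b) again, $c$ lies in $H_2$. ∎

## 4. Recovering the nonseparating curves

For a nonseparating curve $c$, let $N(c)$ be the set of handles that contain $c$. This set is infinite, so it determines $c$ by (H).

**Lemma 4.** *Every collineation $\phi$ permutes the sets $N(c)$.*

*Proof.* Cut $S$ along $c$ and collapse the two new boundary circles to marked points $q_-$ and $q_+$. Call the resulting surface $\Sigma$. In this proof an *arc* is an isotopy class of simple arcs in $\Sigma$ from $q_-$ to $q_+$, and *disjoint* refers to interiors. A disc neighbourhood of an arc $\alpha$ gives a handle $H_\alpha$ in $S$. The map $\alpha\mapsto H_\alpha$ is a bijection from arcs to $N(c)$.

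*Step 1: triples give triangles.* A *triple* is a set of three distinct, pairwise disjoint arcs. Triples exist, because $\Sigma$ has positive genus or at least three punctures.

Two distinct disjoint arcs $\alpha,\alpha'$ form a simple loop that bounds no unpunctured disc. An annular neighbourhood of this loop therefore gives a two-holed torus containing $H_\alpha$ and $H_{\alpha'}$. An arc in the annulus that is disjoint from $\alpha$ and $\alpha'$ is isotopic to one of them. Hence the handles of a triple form a triangle, and so do their images under $\phi$.

Fix a triple $\tau$. By Lemma 3, the handles $\phi(H_\alpha)$ for $\alpha\in\tau$ contain a common curve $c'$. Call an arc $\alpha$ *good* if $\phi(H_\alpha)$ contains $c'$. By Lemma 3 and (H), if two arcs of a triple are good, then so is the third. Thus:

$(\ast)$ *An arc disjoint from two distinct, disjoint, good arcs is good.*

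We will show that all arcs are good.

*Step 2: point pushing.* The group $\pi=\pi_1(\Sigma\setminus\{q_-\},q_+)$ acts on arcs by pushing $q_+$. This action is transitive. Indeed, given two arcs, make them agree near $q_-$. Push $q_+$ back along the first arc to the common segment, and then out along the second.

The group $\pi$ is generated by simple loops, and in fact by simple loops that meet $\tau$ only at $q_+$. To see this, suppose that a simple loop crosses an arc of $\tau$. Slide the crossing nearest to $q_+$ along that arc to $q_+$. This writes the loop as a product of two simple loops, each with fewer crossings.

*Step 3: one generator.* Let $\rho$ be the push along such a generator or its inverse. Choose an annular neighbourhood $(\mathbb R/\mathbb Z)\times[-1,1]$ of the loop, with $q_+=(0,0)$, in which
$$\rho(s,t)=(s+1-|t|,\ t).$$
We may choose the coordinates, and number $\tau=\{\alpha_1,\alpha_2,\alpha_3\}$, so that $\alpha_i$ meets the annulus in the straight segment from $(0,0)$ to $(s_i,\varepsilon_i)$. Here $\varepsilon_i=\pm1$ and $0<s_1<s_2<s_3<1$.

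The push replaces this segment by the one from $(1,0)$ to $(s_i,\varepsilon_i)$, and changes nothing outside the annulus. Hence
$$\alpha_i\ \text{ is disjoint from }\ \rho\alpha_j\quad\text{whenever } i\le j .$$
(When $i=j$, move the common initial segments slightly apart.)

Now suppose that $\psi\in\pi$ and that the arcs of $\psi\tau$ are good. The arcs $\psi\rho\alpha_2$ and $\psi\rho\alpha_3$ are disjoint from $\psi\alpha_1$ and $\psi\alpha_2$, so they are good by $(\ast)$. Then $\psi\rho\alpha_1$ is good, again by $(\ast)$. By induction on word length and by transitivity, every arc is good.

We have shown that $\phi(N(c))\subset N(c')$. In the same way, $\phi^{-1}(N(c'))\subset N(c'')$ for some curve $c''$. Then $N(c)\subset N(c'')$, so $c''=c$ by (H). Thus $\phi(N(c))=N(c')$. The same holds for $\phi^{-1}$, so $c\mapsto c'$ is a bijection. ∎

For distinct nonseparating curves $c$ and $d$, let $E(c,d)$ be the set of curves that cross none of the separating curves in $S\setminus(c\cup d)$.

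**Lemma 5.** *If $c$ and $d$ cross, then $E(c,d)$ is infinite. Otherwise $E(c,d)=\{c,d\}$.*

*Proof.* If they cross, then $E(c,d)$ contains $t_c^m(d)$ for every $m$.

Suppose that they are disjoint, and let $e$ be any other curve. The multicurve $c\cup d$ has at most two regions, of total size $n\ge3$. If $e$ crosses $c\cup d$, it meets all of these regions. If not, it lies in one of them, which is then neither a pair of pants nor a handle. In both cases $e$ meets a region of size at least 2. By Lemma 1, some separating curve in that region crosses $e$. ∎

## 5. The complex of separating curves

An *h-curve* is the boundary of a handle, and a *p-curve* is the boundary of a twice-punctured disc. Since $n\geq 3$, no curve is of both kinds, and we may identify an h-curve with its handle. For a set $A$ of vertices, let $\mathrm{Lk}(A)$ be the set of vertices adjacent to every member of $A$.

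Let $\phi$ be an automorphism of $\mathcal C_s$.

**Lemma 6.** *The automorphism $\phi$ permutes the h-curves.*

*Proof.* *The case $n\ge4$.* Call a vertex *outer* if it is an h-curve or a p-curve, that is, if one of its sides has size one. By Lemma 1(a), the link of a vertex that is not outer is a join of two nonempty graphs. The link of an outer vertex is not such a join: it lies in one side, so any two of its vertices are crossed by a third, by Lemma 1(b). Hence $\phi$ permutes the outer vertices.

Call $b$ a *flip* of $a$ if replacing $a$ by $b$ in some maximal clique gives a maximal clique. We allow $b=a$. It suffices to show that $a$ is an h-curve if and only if all its flips are outer.

Deleting an h-curve from a maximal clique leaves a two-holed torus and regions of size one. So every flip of an h-curve is an h-curve.

Now let $a$ be a p-curve. Choose a handle $H$ disjoint from it, and a band sum $e$ of $a$ and $\partial H$. The curve $e$ cuts off a region $X$ of size 3, and it is essential because $n\ge4$. Let $b$ be a curve in $X$ that encloses $H$ and one puncture. In any maximal clique containing $a$, $\partial H$ and $e$, we can replace $a$ by $b$. The sides of $b$ have sizes $2$ and $n-2\geq 2$, so $b$ is not outer.

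*The case $S=S_{1,3}$.* Every vertex is an h-curve or a p-curve, and adjacent vertices have different types. The three h-curves of any 6-cycle form a triangle, because its three p-curves bound distinct two-holed tori.

Let $e_1,e_2,e_3$ be curves that cut $S$ into once-punctured annuli, and let $c$ cross each of them once. The twists about these four curves are the standard generators of the pure mapping class group [FM, §4.4.4].

Let $a_i$ be the boundary of the handle filled by $c$ and $e_i$. Let $w_{ij}$ be the p-curve bounding the two-holed torus filled by $c$, $e_i$ and $e_j$. These curves form a 6-cycle
$$\Theta=(a_1,w_{12},a_2,w_{23},a_3,w_{31}).$$
The $w_{ij}$ enclose the three different pairs of punctures, so the translates of $\Theta$ under the pure mapping class group contain all vertices. Each generator fixes at least two of the $w_{ij}$. So any two translates are joined by a chain of translates in which consecutive terms share two p-curves.

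In particular $\mathcal C_s$ is connected, so $\phi$ either preserves the two types or exchanges them. Suppose that it exchanges them. Then the images of consecutive terms of a chain share two handles. By Lemma 3 and (H), their triangles have the same common curve. It follows that one curve lies in every handle of $S$, which is absurd. ∎

**Lemma 7.** *The automorphism $\phi$ acts on handles as a collineation.*

*Proof.* For a two-holed torus $Y$, let $O(Y)$ be the set of separating curves that miss the open set $Y$.

Every curve that crosses $\partial Y$ crosses a member of $O(Y)$. This is clear if the boundary curves of $Y$ are separating. Otherwise $\partial Y$ is a bounding pair, so $g\ge2$ and $n\ge4$, and Lemma 1 applies to the other side of $\partial Y$. Thus a vertex adjacent to all of $O(Y)$ neither crosses $\partial Y$ nor belongs to $O(Y)$, so it lies in $Y$. This gives
$$\mathrm{Lk}(O(Y))=L(Y).$$

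For crossing h-curves $a$ and $b$, put $D(a,b)=\mathrm{Lk}(\mathrm{Lk}\{a,b\})$. Let $H$ be the handle bounded by $a$, and let $r$ be a component of $b\setminus H$. Every common neighbour of $a$ and $b$ misses $\overline H\cup r$, so it belongs to $O(Y(H,r))$. Therefore $D(a,b)$ contains the line $L(Y(H,r))$.

If $a$ and $b$ lie on a line $L(Y)$, then $Y(H,r)=Y$ and $O(Y)\subset \mathrm{Lk}\{a,b\}$. So in that case $D(a,b)=L(Y)$.

No line properly contains another. Hence the lines are exactly the minimal sets of the form $D(a,b)$. By Lemma 6, $\phi$ permutes these sets. ∎

**Proof of the Theorem for $\mathcal C_s$.** By Lemmas 4 and 7, we can extend $\phi$ to a permutation $\Phi$ of all curves by the rule
$$N(\Phi(c))=\phi(N(c))\qquad\text{for nonseparating } c .$$

A separating curve $a$ misses $c$ if and only if $a$ is equal or adjacent to a member of $N(c)$. Indeed, if $a$ misses $c$, then the side of $a$ containing $c$ contains a handle around $c$; the converse is clear. So $\Phi$ preserves crossing and non-crossing for any two curves of which at least one is separating.

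It follows that $\Phi(E(c,d))=E(\Phi(c),\Phi(d))$. By Lemma 5, $\Phi$ also preserves crossing and non-crossing for two nonseparating curves. By Theorem A, $\Phi$ is induced by a mapping class.

For injectivity, note that a mapping class that fixes all separating curves fixes every $N(c)$. So it fixes every curve, and it is trivial by Theorem A. ∎

## 6. The Torelli complex

**Lemma 8.** *Every automorphism of $\mathcal T$ permutes the separating curves.*

*Proof.* Suppose first that $S\neq S_{3,0}$, so that $g+p\ge4$. We claim that a vertex $u$ is a bounding pair if and only if it belongs to a 3-clique $\{u,v,w\}$ in which every common neighbour of $v$ and $w$ is equal or adjacent to $u$.

Let $u=\{c,d\}$ be a bounding pair. The genera and the numbers of punctures of its two sides add up to $g-1+p\ge3$, so one side contributes at least 2. That side contains a curve $e$ that separates $c$ from $d$ within it. Take $v=\{c,e\}$ and $w=\{d,e\}$.

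Conversely, let $u$ be a separating curve in a 3-clique $\{u,v,w\}$. Then $u$ lies in a region of $v\cup w$. By Lemma 1(b), some separating curve in that region crosses $u$. This proves the claim.

Now let $S=S_{3,0}$. Suppose that a vertex $u$ has a side $X$ of genus one, and that a bounding pair adjacent to $u$ has one of its curves in $X$. Some loop in $X$ crosses that curve once, and so it crosses the other curve of the pair. Hence the whole pair lies in $X$.

Both sides of a bounding pair have genus one, so its link is a join. The link of a separating curve lies entirely in its side of genus two, and by Lemma 1(b) it is not a join. ∎

**Proof of the Theorem for $\mathcal T$.** Injectivity follows from the case of $\mathcal C_s$. Let $\phi\in\mathrm{Aut}(\mathcal T)$. By Lemma 8 and Section 5, after composing with a mapping class we may assume that $\phi$ fixes every separating curve. By Lemma 5, a bounding pair $\{c,d\}$ equals $E(c,d)$, so it is determined by its separating neighbours. Hence $\phi$ is the identity. ∎

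## 7. The commensurators

Let $\Pi$ be the finite-index subgroup of orientation-preserving mapping classes that act trivially on $H_1(S;\mathbb Z/3)$. We use the following standard facts from [I1].

**(N1)** An element of $\Pi$ that preserves a multicurve preserves each of its curves and regions. On each region it induces the identity or a class of infinite order.

**(N2)** Each $y\in\Pi$ has a canonical reduction multicurve $\mu(y)$. It is preserved by the centralizer of $y$, and it is crossed by no curve that $y$ fixes. On each of its regions, $y$ is the identity or pseudo-Anosov. If there is no pseudo-Anosov region, then $y$ is a *multitwist* $\prod_{c\in\mu(y)}t_c^{m_c}$ with all $m_c\ne0$.

**(N3)** A torsion-free group that centralizes a pseudo-Anosov class is cyclic. Commuting pseudo-Anosov classes have the same pair of invariant laminations.

We also use **Johnson's theorem** [J]: *for $g\ge2$ and $p\le1$, no nonzero power of a bounding pair twist lies in the Johnson kernel.*

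This extends to all our surfaces. If both sides of the pair contain punctures, then its twist acts on $H_1(S;\mathbb Z)$ with infinite order, whereas $\mathcal K$ acts trivially. Otherwise one side is unpunctured, so $g\geq 2$. Filling in punctures until at most one remains then reduces the statement to Johnson's case.

Let $(G,\mathcal X)$ be $(\mathcal I,\mathcal T)$ or $(\mathcal K,\mathcal C_s)$. Let $f\colon\Gamma\to\Gamma'$ be an isomorphism between finite-index subgroups of $G$. After passing to smaller subgroups, we may assume that $\Gamma,\Gamma'\subset\Pi$.

**Lemma 9.** *Let $v$ be a vertex of $\mathcal X$, and let $x\in\Gamma$ be a nonzero power of $t_v$. Then $y=f(x)$ is a nonzero power of $t_{v'}$ for some vertex $v'$ of $\mathcal X$.*

*Proof.* *Step 1: $y$ is a multitwist.* Some side $X$ of $v$ has size at least 2. By Lemma 1, it is filled by separating curves $a$ and $b$. Choose $m>0$ with $t_a^m,t_b^m\in\Gamma$, and put $z=[t_a^m,t_b^m]$.

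In Thurston's construction [FM, Theorem 14.1], the matrix of $z$ has trace $2+(m\,i(a,b))^4>2$. So $z$ is pseudo-Anosov on $X$, and $\mu(z)=v$. By (N1) and (N2), every element of $\Gamma$ that commutes with $z$ commutes with $x$. Applying $f$, we obtain two facts:

- $f(z)$ is a commutator of two elements of $\Pi$ that commute with $y$;
- every element of $\Gamma'$ that commutes with $f(z)$ commutes with $y$.

Suppose that $y$ has a pseudo-Anosov region $X'$, and choose a curve $e$ in it. By (N1)–(N3), the centralizer of $y$ in $\Pi$ induces a cyclic group on $X'$. So $f(z)$ induces the identity on $X'$, and it commutes with $t_e$ as well as with $y$.

Since $G$ is normal, some positive power $y'$ of $t_eyt_e^{-1}$ lies in $\Gamma'$. It commutes with $f(z)$, and hence with $y$. By (N3), $t_e$ preserves the pair of invariant laminations of $y$ on $X'$. This is impossible, because $e$ crosses them. So $y$ is a multitwist.

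*Step 2: a homological constraint.* Let $\overline S$ be $S$ with its punctures filled in. The generators of $\mathcal I$ act trivially on $H_1(\overline S;\mathbb Z)$. Given a multitwist $\prod_{c\in\mu}t_c^{m_c}$ in $\mathcal I$, take the algebraic intersection number of a loop $\ell$ with its image. This gives
$$\sum_{c\in\mu}m_c\,\langle c,\ell\rangle^2=0. \tag{1}$$
In particular, no loop crosses $\mu$ exactly once. So the two sides of each curve of $\mu$ lie in different regions of $\mu$.

*Step 3: $\mu(y)$ has at most two regions.* Put $v_1=v$. Using Lemma 1(a), add disjoint separating curves $v_2,\dots,v_{n-1}$ until there are $n$ regions. (If $v$ is a bounding pair, begin with the band sums from the proof of that lemma.)

Put $y_1=y$. For $i\ge 2$, let $y_i$ be the image under $f$ of a nonzero power of $t_{v_i}$. By Step 1 the $y_i$ are commuting multitwists. Put $\mu_i=\mu(y_i)$. By (N1) and (N2), the union of the $\mu_i$ is a multicurve.

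For $i\ge2$, Lemma 1(b) gives a separating curve that crosses $v_i$ and misses $v_1,\dots,v_{i-1}$. The image under $f$ of a power of its twist commutes with $y_1,\dots,y_{i-1}$ but not with $y_i$. So this image fixes every curve of $\mu_1\cup\dots\cup\mu_{i-1}$, but not every curve of $\mu_i$.

Thus $\mu_i$ contains a new curve. By Step 2, adding $\mu_i$ strictly increases the number of regions. There are $n-2$ such additions, and at the end there are at most $n$ regions. Hence $\mu_1$ has at most two.

*Step 4: conclusion.* By Steps 2 and 3, $\mu(y)$ has exactly two regions, and each of its curves borders both. For any two curves $c,d$ of $\mu(y)$, some loop crosses each of them once and misses the others. By (1), $m_c+m_d=0$. Three nonzero numbers cannot have all pairwise sums zero, so $\mu(y)$ has at most two curves.

Therefore $y$ is a power of the twist about a separating curve or a bounding pair. When $G=\mathcal K$, Johnson's theorem excludes the second case. ∎

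**Proof of the Theorem for $\mathrm{Comm}(\mathcal K)$ and $\mathrm{Comm}(\mathcal I)$.** The vertex $v'=\mu(f(x))$ in Lemma 9 does not depend on the chosen power $x$. The map $v\mapsto v'$ is bijective, because the lemma also applies to $f^{-1}$. Nonzero powers of $t_u$ and $t_v$ commute exactly when $u$ and $v$ are equal or adjacent. So this map is an automorphism of $\mathcal X$. By Sections 5 and 6, it is induced by some $\gamma_0\in\mathrm{Mod}^*(S)$.

Let $\gamma\in\Gamma$, and let $a$ be a separating curve. For suitable $m>0$ we have
$$f(t_{\gamma a}^m)=f(\gamma)\,f(t_a^m)\,f(\gamma)^{-1}.$$
Comparing the curves of these twists gives $\gamma_0\gamma a=f(\gamma)\gamma_0a$. The action on $\mathcal C_s$ is faithful, so $f(\gamma)=\gamma_0\gamma\gamma_0^{-1}$. This proves surjectivity.

Finally, a mapping class that centralizes a finite-index subgroup of $G$ commutes with a nonzero power of every separating twist. So it fixes every separating curve, and it is trivial. This proves injectivity and completes the proof of the Theorem. ∎
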